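\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\tilde\nabla}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\BiRic}{BiRic}

\begin{document}

\title{Almost stable minimal hypersurfaces in $\mathbf{R}^4$ and $\mathbf{R}^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that hyperplanes and catenoids are the only complete, two-sided minimal immersions that are $\frac13$-stable in $\mathbf R^4$ or $\frac12$-stable in $\mathbf R^5$.
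\end{abstract}

\maketitle

\section{Introduction}

Given $\delta>0$, a two-sided minimal immersion $M^n\to\RR^{n+1}$ is called \emph{$\delta$-stable} when
\begin{equation}\label{eq:stable}
\delta\int_M|A_M|^2f^2\le\int_M|\nabla f|^2
\end{equation}
for all $f\in C_c^\infty(M\setminus\partial M)$. Ordinary stability is the case $\delta=1$, and the condition weakens as $\delta$ decreases. For $n\ge3$, the catenoid is $\frac{n-2}{n}$-stable \cite{TZ}. Our main result is that in $\RR^4$ and $\RR^5$ it is the only non-flat example.

\begin{theo}\label{theo:main}
For $n\in\{3,4\}$, a complete, connected, two-sided, $\frac{n-2}{n}$-stable minimal immersion $M^n\to\RR^{n+1}$ is a hyperplane or a catenoid.
\end{theo}

Hong--Li--Wang \cite[\S1]{HLW} conjectured this for $3\le n\le5$. They proved it for $n=3$ when $M$ lies in a slab and has cubic volume growth. Earlier, Tam--Zhou \cite{TZ} obtained the same conclusion under a decay assumption on $A_M$.

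When $\delta=1$, flatness is due to Chodosh--Li \cite{CL} in $\RR^4$, to Chodosh--Li--Minter--Stryker \cite{CLMS} in $\RR^5$, to Mazet \cite{Mazet} in $\RR^6$, and to Hong--Li--Wang \cite{HLW7} in $\RR^7$. The argument of \cite{CL} covers $\delta\ge\frac23$. After work in \cite{HLW,CMMR,CW}, Ranieri \cite{Ranieri} reached the open range $\delta>\frac{n-2}{n}$ for $n=3,4$ by combining \cite{CZ,HLW,FS}. That proof rests on the $\eps$-regularity theorem of \cite{HLW}, which is false at $\delta=\frac{n-2}{n}$ (shrink a catenoid). The catenoid is not $\delta$-stable for any larger $\delta$, so Theorem \ref{theo:main} contains the Bernstein theorems of \cite{CL,CLMS,Ranieri}.

We obtain Theorem \ref{theo:main} from two independent results. The first holds in all dimensions.

\begin{theo}\label{theo:ends}
For $n\ge3$, a complete, connected, two-sided, $\frac{n-2}{n}$-stable minimal immersion $M^n\to\RR^{n+1}$ with more than one end is a catenoid.
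\end{theo}

Cheng--Zhou \cite{CZ} proved this assuming a bound on the growth of $|A_M|$. Catino--Mari--Mastrolia--Roncoroni \cite[Theorem 1.13]{CMMR} removed that assumption for $n=3$ (see also \cite{MP}). We use their theorem, and prove the cases $n\ge4$.

The second result says that if catenoidal necks are ruled out topologically, then flatness persists below $\frac{n-2}{n}$. Set
\[
\delta_3=\tfrac16,\qquad \delta_4=\tfrac7{16}.
\]

\begin{theo}\label{theo:flat}
Let $n\in\{3,4\}$ and $\delta>\delta_n$. A complete, connected, two-sided, $\delta$-stable minimal immersion $M^n\to\RR^{n+1}$ with $H_{n-1}(M;\RR)=0$ is a hyperplane.
\end{theo}

Since $M$ is orientable, $H_{n-1}(M;\RR)$ vanishes if and only if
\begin{equation}\label{eq:bounds}\tag{$*$}
\text{every closed, connected, two-sided hypersurface in $M$ bounds a compact domain.}
\end{equation}
This holds when $M$ is simply connected and has one end. For such $M^3$, flatness was shown for $\delta>\frac12$ in \cite[Appendix E]{CL}, and it follows for $\delta>\frac13$ from \cite{Ranieri}. Theorem \ref{theo:flat} also has a local form, which applies for example to minimally immersed balls.

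\begin{theo}\label{theo:curvature}
Let $n\in\{3,4\}$ and $\delta>\delta_n$. If $M^n\to\RR^{n+1}$ is a compact, connected, two-sided, $\delta$-stable minimal immersion with $H_{n-1}(M;\RR)=0$, then
\[
|A_M(p)|\,d_M(p,\partial M)\le C(n,\delta).
\]
\end{theo}

\begin{rema}
We do not settle the case $n=5$ of the Hong--Li--Wang conjecture. Theorem \ref{theo:ends} reduces it to simply connected hypersurfaces with one end, but our area estimates do not extend to that dimension. We also do not know the best values of $\delta_3$ and $\delta_4$. Appendix \ref{app:example} exhibits a complete, non-flat, $\frac18$-stable minimal immersion $\RR^3\to\RR^4$, so the best $\delta_3$ lies in $[\frac18,\frac16]$.
\end{rema}

\subsection{Idea of the proof of Theorem \ref{theo:main}}
Both halves of the argument use Gromov's $\mu$-bubbles \cite{Gromov}, weighted by $u^\gamma$ for a positive supersolution $u$ coming from \eqref{eq:stable}.

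For Theorem \ref{theo:ends} we look for a $\mu$-bubble separating two ends, as Antonelli--Pozzetta--Xu \cite{APX} do in their splitting theorem. The catenoid forces $\gamma=\frac{n-1}{n-2}$, while that theorem needs $\gamma<\frac4{n-1}$. Following Antonelli--Xu \cite{AX}, we weight the volume term by a different power, $u^{2/(n-2)}$. This gives a usable second variation, but we no longer have barriers. Instead we show that the bubbles escape to infinity, which forces $u^{2/(n-2)}$ to be integrable on one side. The Sobolev inequality lets us choose $u$ so that this fails. The case $n=4$ is borderline here and needs an extra argument.

For Theorem \ref{theo:flat} we use $\mu$-bubbles in the Gulliver--Lawson conformal metric \cite{GL}, the method of \cite{CLaniso,CLMS,HLW}. Allowing all $\gamma<6-n$ gives Euclidean area growth for $\delta>\delta_n$. The new point is that the same argument gives an almost \emph{sharp} area bound when $\int|A_M|^2$ is small at the scale in question. Allard's theorem then applies, and we get an $\eps$-regularity theorem that uses \eqref{eq:bounds} in place of the condition $\delta>\frac{n-2}n$. A capacity estimate and dimension reduction finish the proof.

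\subsection{Organization of the paper}
Section \ref{sec:bubble} records the second variation inequality. Theorem \ref{theo:ends} is proved in Section \ref{sec:ends}, and the area and $\eps$-regularity estimates in Section \ref{sec:area}. Section \ref{sec:proofs} completes the proofs of Theorems \ref{theo:main}, \ref{theo:flat}, and \ref{theo:curvature}. Appendix \ref{app:facts} states the known results that we quote, and Appendix \ref{app:example} contains the example.

Throughout, $X$ denotes the immersion, $B_s(y)$ is a Euclidean ball, and $M\cap B_s(y)$ means $X^{-1}(B_s(y))$. We write $\omega_n$ for the volume of the unit $n$-ball.

\section{Weighted $\mu$-bubbles}\label{sec:bubble}

On a Riemannian manifold $(N^n,g)$, fix smooth functions $u>0$ and $Y$, a number $\gamma\in(0,4)$, and a reference domain $\Omega_0$. Set
\[
\cP(\Omega)=\int_{\partial^*\Omega}u^\gamma-\int_N(1_\Omega-1_{\Omega_0})Yu^\gamma .
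\]
Suppose that $\Omega$ minimizes $\cP$ with respect to perturbations in some open set, and let $\Sigma$ be the regular part of $\partial\Omega$ in that set. Let $\nu$ be its outer normal, $B$ its second fundamental form, and $H=\operatorname{tr}B$. The following computation is standard (cf.\ \cite{CLMS,AX}).

\begin{lemm}\label{lemm:second}
Along $\Sigma$ we have $\gamma\,\partial_\nu\log u=Y-H$. For $f\in C^{0,1}_c(\Sigma)$,
\begin{multline}\label{eq:second}
\frac4{4-\gamma}\int_\Sigma|\nabla f|^2\\
\ge\int_\Sigma\Big(|B|^2+\Ric(\nu,\nu)-\gamma\frac{\Delta u}u+\frac{(Y-H)^2}\gamma+H(Y-H)+\partial_\nu Y\Big)f^2 .
\end{multline}
\end{lemm}
\begin{proof}
Put $v=\log u$. The first variation gives $H+\gamma\partial_\nu v=Y$, and the second gives
\[
\int_\Sigma u^\gamma|\nabla\varphi|^2\ge\int_\Sigma u^\gamma\big(|B|^2+\Ric(\nu,\nu)-\gamma D^2v(\nu,\nu)+\partial_\nu Y\big)\varphi^2 .
\]
Substitute $\varphi=u^{-\gamma/2}f$ and
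\[
-D^2v(\nu,\nu)=-\frac{\Delta u}u+|\nabla^\Sigma v|^2+(\partial_\nu v)^2+\Delta_\Sigma v+H\partial_\nu v .
\]
Move the terms with tangential derivatives of $v$ to the left and integrate by parts. The left-hand integrand becomes
\[
|\nabla f|^2+\gamma f\langle\nabla f,\nabla^\Sigma v\rangle-\big(\gamma-\tfrac{\gamma^2}4\big)f^2|\nabla^\Sigma v|^2\le\tfrac4{4-\gamma}|\nabla f|^2 .\qedhere
\]
\end{proof}

\section{The ends of an $\frac{n-2}n$-stable minimal hypersurface}\label{sec:ends}

In this section $n\ge4$, and $M$ is as in Theorem \ref{theo:ends} but is not a catenoid. We will reach a contradiction. Choose a smooth domain $\Omega_0\subset M$ with compact boundary so that $E_+=\overline\Omega_0$ and $E_-=M\setminus\Omega_0$ are both non-compact. Set
\[
\gamma=\frac{n-1}{n-2},\qquad\alpha=2\gamma-2=\frac2{n-2},
\]
and let $\Lambda$ be the largest eigenvalue of $A_M^2$. The Gauss equation gives $\Ric_M\ge-\Lambda$. We fix $o\in M$ and use the cutoff functions $\zeta_R=\min\{1,(2-d_M(o,\cdot)/R)_+\}$.

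\begin{lemm}\label{lemm:weight}
There is a smooth function $u>0$ on $M$ with
\[
W:=-\gamma\frac{\Delta u}u-\Lambda>0\qquad\text{and}\qquad\int_{E_+}u^\alpha=\int_{E_-}u^\alpha=\infty .
\]
\end{lemm}
\begin{proof}
Because $A_M$ is trace-free, $\Lambda/\gamma\le\frac{n-2}n|A_M|^2$, with equality only where $n-1$ principal curvatures agree. As $M$ is neither a hyperplane nor a catenoid, the inequality is strict somewhere (Proposition \ref{prop:catenoid}). Hence there is a smooth function $V$ with
\[
\Lambda/\gamma\le V\le\tfrac{n-2}n|A_M|^2,\qquad V\not\equiv\tfrac{n-2}n|A_M|^2 .
\]
By Proposition \ref{prop:positive}, the operator $P=-\Delta-V$ has a positive Green's function $\cG$. (The use of subcriticality here follows \cite{CMMR}.) Summing small multiples of bump functions, we find a smooth $f_0>0$ such that $u_0=\cG f_0$ is finite. Any $u>0$ with $Pu>0$, such as $u_0$, has $W>0$. It remains to arrange that the integrals diverge.

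Let $E$ be either of $E_\pm$. Solving Dirichlet problems on an exhaustion gives, as an increasing limit, a harmonic function $0<w\le1$ on $E$ with $w=1$ on $\partial E$ and $\int_E|\nabla w|^2<\infty$. By Proposition \ref{prop:sobolev}, $w\in L^{2n/(n-2)}(E)$ and $E$ has infinite volume (cf.\ \cite{CSZ}). Thus $w\not\equiv1$, and the Hopf lemma shows that its flux through $\partial E$ is non-zero. For large $R$ this flux equals $\pm\int_E\langle\nabla w,\nabla\zeta_R\rangle$. Since $|\nabla\zeta_R|\le1/R$, the function $z=|\nabla w|$ satisfies
\begin{equation}\label{eq:z}
\int_Ez=\infty,\qquad\int_Ez^2<\infty .
\end{equation}
Fix a smooth $\xi:E\to[0,1]$ that vanishes near $\partial E$ and equals $1$ outside a compact set.

\emph{The case $n\ge5$.} Here $\alpha<1$. Since $u_0$ is superharmonic, $u_0\ge cw$ on $E$ for some $c>0$. Suppose that $\int_Ew^\alpha<\infty$. Testing $\Delta w=0$ against $w^{\alpha-1}\xi^2\zeta_R^2$ gives
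\[
\int_Ew^{\alpha-2}z^2\xi^2\zeta_R^2\le C\int_Ew^\alpha|\nabla(\xi\zeta_R)|^2,
\]
so $\int_Ew^{\alpha-2}z^2<\infty$. As $w^{2-\alpha}\le w^\alpha$, Cauchy--Schwarz yields $\int_Ez<\infty$, contrary to \eqref{eq:z}. Thus $u=u_0$ works.

\emph{The case $n=4$.} Here $\alpha=1$ and $\gamma=\frac32$. Take a smooth $f_E:M\to[0,1]$ that equals $1$ on $E$ and vanishes outside a bounded neighborhood of $E$, and set $T=\cG f_E$. If $T\equiv\infty$, then $\int_M u_0f_E=\int_M f_0T=\infty$, so $\int_Eu_0=\infty$. Otherwise $T$ is smooth and positive, with $PT=f_E$. We claim that in this case $\int_ET=\infty$. Given the claim, we obtain $u$ by adding to $u_0$ those of the two functions $T$ that are finite.

Suppose that $\int_ET<\infty$. The Bochner formula and the improved Kato inequality give $\Delta z^2\ge\frac83|\nabla z|^2-2\Lambda z^2$. For $\eps>0$, the function $\varphi=(z^2+\eps)^{1/3}$ therefore satisfies $\Delta\varphi\ge-\frac23\Lambda\varphi\ge-V\varphi$. If $\eta$ is Lipschitz with compact support in the interior of $E$, then \eqref{eq:barta} gives
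\[
\int_E\frac{\varphi^2\eta^2}T\le\int_E|\nabla(\varphi\eta)|^2-V\varphi^2\eta^2\le\int_E\varphi^2|\nabla\eta|^2 .
\]
Let $\eps\to0$ and take $\eta=\xi\zeta_R^{4/3}$. With $I_R=\int_Ez^{4/3}T^{-1}\eta^2$, H\"older's inequality yields
\[
I_R\le C+\frac C{R^2}\int_Ez^{4/3}\xi^2\zeta_R^{2/3}\le C+\frac C{R^2}I_R^{1/4}\Big(\int_Ez^2\Big)^{1/2}\Big(\int_ET\Big)^{1/4}.
\]
So $I_R$ is bounded, and $\int_Ez^{4/3}T^{-1}<\infty$. But then
\[
\int_Ez\le\Big(\int_Ez^{4/3}T^{-1}\Big)^{3/8}\Big(\int_Ez^2\Big)^{1/4}\Big(\int_ET\Big)^{3/8}<\infty,
\]
contrary to \eqref{eq:z}. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ends} for $n\ge4$]
Take $u$ from Lemma \ref{lemm:weight}. Choose a smooth $\chi$ with $\pm\chi\ge0$ on $E_\pm$, and with $\chi=\pm1$ on $E_\pm$ outside a compact set. Put
\[
Y=\eps\chi u^{\gamma-2},\qquad\beta=4-2\gamma>0 .
\]
Since $W$ is positive and continuous, we can fix $\eps>0$ and $c>0$ so that
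\begin{equation}\label{eq:gain}
W+\frac{Y^2}{n-1}-\eps|\nabla\chi|u^{\gamma-2}\ge cu^{-\beta}\qquad\text{on }M .
\end{equation}
Indeed, the first term gives this on the compact set once $\eps$ is small, and the second term gives it elsewhere. With this choice of $Y$,
\[
\cP(\Omega)=\int_{\partial^*\Omega}u^\gamma+\eps\int_{\Omega\triangle\Omega_0}|\chi|u^\alpha .
\]
For large $R$, choose a compact smooth domain $D_R$ whose interior contains the support of $\zeta_R$. Let $\Omega_R$ minimize $\cP$ among sets with $\Omega\triangle\Omega_0\subset D_R$. Then $\cP(\Omega_R)\le\cP(\Omega_0)$, which does not depend on $R$. Let $\Sigma_R$ be the regular part of $\partial\Omega_R$ in the interior of $D_R$.

By Lemma \ref{lemm:second}, along $\Sigma_R$ we have
\[
\partial_\nu Y=\eps u^{\gamma-2}\partial_\nu\chi+\big(1-\tfrac2\gamma\big)Y(Y-H).
\]
We also have $|B|^2\ge\frac{H^2}{n-1}=(1-\frac1\gamma)H^2$, and the identity
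\[
\big(1-\tfrac1\gamma\big)H^2+\tfrac1\gamma(Y-H)^2+H(Y-H)+\big(1-\tfrac2\gamma\big)Y(Y-H)=\frac{Y^2}{n-1}.
\]
Thus \eqref{eq:second} and \eqref{eq:gain} give
\begin{equation}\label{eq:coercive}
\int_{\Sigma_R}u^{-\beta}f^2\le C\int_{\Sigma_R}|\nabla f|^2,
\end{equation}
with $C$ independent of $R$. By Proposition \ref{prop:bubble}(1), $f$ need not vanish near the singular set.

Take $f=\zeta_R^k$ with $k=1+\gamma/\beta$, and let $J_R$ be the left side of \eqref{eq:coercive}. By H\"older's inequality,
\[
J_R\le\frac C{R^2}\int_{\Sigma_R}\zeta_R^{2k-2}\le\frac C{R^2}J_R^{1-1/k}\Big(\int_{\Sigma_R}u^\gamma\Big)^{1/k}.
\]
Hence $J_R\le CR^{-2k}\cP(\Omega_0)$, so the perimeter of $\Omega_R$ in any fixed compact set tends to zero. Since $M$ is connected, along a subsequence $1_{\Omega_R}$ converges in $L^1_{\rm loc}$ to $0$ or to $1$. Fatou's lemma now gives $\eps\int_E|\chi|u^\alpha\le\cP(\Omega_0)$ for $E=E_+$ or $E=E_-$. This contradicts Lemma \ref{lemm:weight}.
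\end{proof}

\section{Area bounds and $\eps$-regularity}\label{sec:area}

From now on $n\in\{3,4\}$ and $\delta>\delta_n$. Let $\cM$ be the class of complete, connected, two-sided, $\delta$-stable minimal immersions $M^n\to\RR^{n+1}$ that satisfy \eqref{eq:bounds}. Set $c_3=\frac12$ and $c_4=\frac78$, so that $\delta_n=c_n/(6-n)$. We fix $\gamma$ with
\[
c_n/\delta<\gamma<6-n .
\]

\subsection{The conformal metric}
Let $M\in\cM$ have induced metric $g$ and unit normal $\nu_M$, with $A_M=d\nu_M$. Given $y\in\RR^{n+1}$, set
\[
r=|X-y|,\qquad N=\{r>0\}\subset M,\qquad\tilde g=r^{-2}g .
\]
Since $|\tn\log r|\le1$, the metric $\tilde g$ is complete on $N$. Define
\[
a=r|A_M|,\qquad\psi=\frac{\langle X-y,\nu_M\rangle}r,\qquad U=\frac{(n-2)^2}4+\frac{n^2-4}4\psi^2 .
\]
One computes $-\Delta r^{-(n-2)/2}=Ur^{-(n+2)/2}$. Putting $r^{-(n-2)/2}f$ into \eqref{eq:stable} and into the Sobolev inequality therefore gives, for $f\in C^{0,1}_c(N)$,
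\begin{gather}
\int_N(\delta a^2-U)f^2\,d\tilde v\le\int_N|\tn f|^2\,d\tilde v,\label{eq:conf.stable}\\
\Big(\int_N|f|^{\frac{2n}{n-2}}\,d\tilde v\Big)^{\frac{n-2}n}\le C(n)\int_N\big(|\tn f|^2+f^2\big)\,d\tilde v.\label{eq:conf.sobolev}
\end{gather}
For orthonormal $e_1,e_2$, the bi-Ricci curvature of Shen--Ye \cite{ShenYe} is
\[
\BiRic(e_1,e_2)=\Ric(e_1,e_1)+\Ric(e_2,e_2)-\sec(e_1,e_2).
\]
The next estimate is a variant of those in \cite{CLMS,HLW}.

\begin{lemm}\label{lemm:biric}
It holds that $\BiRic_{\tilde g}\ge\frac4{n-2}U-c_na^2$.
\end{lemm}
\begin{proof}
In a $g$-orthonormal frame, set $a_{ij}=rA_M(e_i,e_j)$ and $t_i=e_i(r)$, so that $\sum t_i^2=1-\psi^2$. The manifold $(N,\tilde g)$ is isometrically immersed in $\RR\times S^n$ with second fundamental form $a_{ij}-\psi\delta_{ij}$. Its sectional curvatures are thus
\[
1-t_i^2-t_j^2+(a_{ii}-\psi)(a_{jj}-\psi)-a_{ij}^2 .
\]
Sum over the $2n-3$ coordinate planes containing $e_1$ or $e_2$, and use $\sum a_{ii}=0$. With $\sigma=a_{11}+a_{22}$, we obtain
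\[
\BiRic_{\tilde g}\ge n-2+(3n-4)\psi^2-(n-3)\psi\sigma-Q,
\]
where
\[
Q=a_{11}^2+a_{11}a_{22}+a_{22}^2+a_{12}^2+\sum_{j\ge3}(a_{1j}^2+a_{2j}^2)\le\frac{a^2}2+\frac{n-3}{2(n-2)}\sigma^2 .
\]
The last step uses $\sum_{j\ge3}a_{jj}^2\ge\sigma^2/(n-2)$. For $n=3$ we get the lower bound $1+5\psi^2-\frac12a^2$. For $n=4$, we use $\psi\sigma\le2\psi^2+\frac18\sigma^2$ and $\sigma^2\le a^2$ to get $2+6\psi^2-\frac78a^2$.
\end{proof}

\subsection{The area estimate}

\begin{prop}\label{prop:area}
For each $\eta>0$ there is $L=L(n,\gamma,\eta)$ with the following property. Let $M\in\cM$, let $K\subset M$ be a compact connected smooth domain with $\partial K\subset N$, and set $\cU=\{x\in N:d_{\tilde g}(x,\partial K)<L\}$. Suppose that $V\in C^\infty(N)$ and $\lambda>\eta$ satisfy
\[
\BiRic_{\tilde g}+\gamma V\ge\lambda\ \text{ on }\cU,\qquad\int Vf^2\,d\tilde v\le\int|\tn f|^2\,d\tilde v\ \text{ for }f\in C_c^\infty(\cU).
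\]
Then, for all $s>0$,
\[
\Vol_g(K\cap B_s(y))\le\Big(\frac{n-2}{\lambda-\eta}\Big)^{\frac{n-1}2}\omega_ns^n .
\]
\end{prop}
\begin{proof}
Until the last paragraph we work in the metric $\tilde g$. Because $\gamma<6-n$, there is $c=c(n,\gamma)>0$ such that
\begin{equation}\label{eq:definite}
\tfrac{6-n}4H^2+H(Y-H)+\tfrac1\gamma(Y-H)^2\ge cY^2\qquad\text{for all }H,Y\in\RR .
\end{equation}
Set $\ell=2\pi/\sqrt{c\eta}$ and $L=\ell+4$. Choose $\rho\in C^\infty(N)$ with $|\tn\rho|\le2$ and $|\rho-d_{\tilde g}(\cdot,K\cap N)|<1$. Choose regular values $t_1\in(1,2)$ and $t_2\in(t_1+\ell,t_1+\ell+1)$ of $\rho$. The band $\{t_1\le\rho\le t_2\}$ is a compact subset of $\cU\setminus K$. On its interior, the function
\[
Y=\sqrt{\eta/c}\,\cot\frac{\pi(\rho-t_1)}{t_2-t_1}
\]
satisfies $|\tn Y|\le\eta+cY^2$. Taking first Dirichlet eigenfunctions on the components of a slightly larger region, we find $u>0$ on the band with $-\tilde\Delta u\ge Vu$. Let $\Omega$ be the minimizer of $\cP$ given by Proposition \ref{prop:bubble}(2), and let $\Sigma$ be a component of $\partial\Omega$.

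At a point of $\Sigma$, let $e$ be a unit eigenvector for the least eigenvalue $\kappa$ of $\Ric_\Sigma$. By the Gauss equation,
\begin{align*}
|B|^2+\Ric(\nu,\nu)&=\BiRic(\nu,e)-\kappa+|B|^2-|Be|^2+HB(e,e)\\
&\ge\BiRic(\nu,e)-\kappa+\frac{(H-B(e,e))^2}{n-2}+HB(e,e)\\
&\ge\BiRic(\nu,e)-\kappa+\frac{6-n}4H^2 .
\end{align*}
Combining this with \eqref{eq:second} and \eqref{eq:definite}, we find
\[
\int_\Sigma\frac4{4-\gamma}|\nabla f|^2+\kappa f^2\ge(\lambda-\eta)\int_\Sigma f^2\qquad\text{for all }f\in C^\infty(\Sigma).
\]
If $n=3$, take $f=1$ and use Gauss--Bonnet. If $n=4$, then $\frac4{4-\gamma}<2$ and Proposition \ref{prop:AX} applies. In both cases,
\begin{equation}\label{eq:slice}
\operatorname{Area}_{\tilde g}(\Sigma)\le\Big(\frac{n-2}{\lambda-\eta}\Big)^{\frac{n-1}2}n\omega_n .
\end{equation}

The set $\Omega\cup K$ is precompact in $M$, and its boundary is $\partial\Omega$. By \eqref{eq:bounds}, each component $\Sigma_i$ of $\partial\Omega$ bounds a compact domain $D_i\subset M$. Modulo $2$, the function $1_{\Omega\cup K}+\sum_i1_{D_i}$ has no jumps and has compact support, so it vanishes almost everywhere. Since $K$ is connected and misses $\partial\Omega$, it follows that $K\subset D_i$ for some $i$.

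Finally, consider the vector field $Z=(X-y)^\top/\max\{r,s\}^n$ on $(M,g)$. It satisfies $|Z|\le r^{1-n}$. Its divergence is $ns^{-n}$ on $\{r<s\}$ and $n\psi^2r^{-n}\ge0$ on $\{r>s\}$. Integrating over $D_i$ gives
\[
ns^{-n}\Vol_g(K\cap B_s(y))\le\int_{\Sigma_i}r^{1-n}=\operatorname{Area}_{\tilde g}(\Sigma_i),
\]
and \eqref{eq:slice} completes the proof.
\end{proof}

\begin{coro}\label{coro:growth}
Every $M\in\cM$ is properly immersed. There is $C=C(n,\delta)$ such that, for all $y$ and $s$,
\[
\Vol(M\cap B_s(y))\le Cs^n,\qquad\int_{M\cap B_s(y)}|A_M|^2\le Cs^{n-2}.
\]
\end{coro}
\begin{proof}
Take $V=\delta a^2-U$. We have $\gamma\delta>c_n$ and $\gamma<6-n\le\frac4{n-2}$. By \eqref{eq:conf.stable} and Lemma \ref{lemm:biric}, Proposition \ref{prop:area} applies to every $K$, with
\[
\lambda=\Big(\frac4{n-2}-\gamma\Big)\frac{(n-2)^2}4>0,\qquad\eta=\lambda/2 .
\]
Letting $K$ exhaust $M$ gives the first bound. Properness follows because intrinsic unit balls have volume at least $\omega_n$. The second bound comes from putting an extrinsic cutoff function into \eqref{eq:stable}.
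\end{proof}

\subsection{An $\eps$-regularity theorem}

\begin{prop}\label{prop:eps}
There are $\eps,C>0$, depending only on $n$ and $\delta$, such that if $M\in\cM$, $p\in M$, and
\[
\int_{M\cap B_s(X(p))}|A_M|^2\le\eps s^{n-2},
\]
then $|A_M(p)|\le C/s$.
\end{prop}
\begin{proof}
By scaling, assume $s=1$, and take $y=X(p)$. Let $\eps_0$ be the constant in Proposition \ref{prop:allard}. Fix $\eta>0$ so small that $\lambda=n-2-\gamma\eta$ satisfies $\lambda>\eta$ and
\[
\Big(\frac{n-2}{\lambda-\eta}\Big)^{\frac{n-1}2}\le1+\eps_0 .
\]
Set $\delta'=c_n/\gamma<\delta$ and $V=\delta'a^2-\eta$. Lemma \ref{lemm:biric} gives $\BiRic_{\tilde g}+\gamma V\ge\lambda$.

Take $L$ from Proposition \ref{prop:area}, and a regular value $\theta\in(\frac12e^{-L},e^{-L})$ of $r$. Let $K$ be the component of $\{r\le\theta\}$ containing $p$; it is compact by Corollary \ref{coro:growth}. Then $\cU\subset\{\frac12e^{-2L}<r<1\}$, so
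\begin{equation}\label{eq:small}
\int_\cU a^2\,d\tilde v=\int_\cU|A_M|^2r^{2-n}\,dv\le(2e^{2L})^{n-2}\eps .
\end{equation}

We now check the spectral hypothesis on $V$; all integrals are with respect to $\tilde g$. Let $f\in C_c^\infty(\cU)$ have $\int f^2=1$, and put $f_T=(|f|-T)_+$ for $T>0$. The set $\{f_T>0\}$ has volume at most $T^{-2}$, so H\"older's inequality and \eqref{eq:conf.sobolev} give
\[
\int f_T^2\le CT^{-4/n}\int\big(|\tn f_T|^2+f_T^2\big).
\]
For $T\ge T_0(n)$ we can absorb the last term. Since $U\le C(n)$, \eqref{eq:conf.stable} then yields
\[
\delta\int a^2f_T^2\le(1+CT^{-4/n})\int|\tn f|^2 .
\]
Fix $\tau>0$ and $T$, depending only on $n$ and $\delta$, with $(1+\tau)(1+CT^{-4/n})\delta'\le\delta$. As $f^2\le(1+\tau)f_T^2+(1+\tau^{-1})T^2$, we obtain
\[
\delta'\int a^2f^2\le\int|\tn f|^2+\delta'(1+\tau^{-1})T^2\int_\cU a^2 .
\]
By \eqref{eq:small}, the last term is at most $\eta$ if $\eps$ is small. Thus $\int Vf^2\le\int|\tn f|^2$.

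Proposition \ref{prop:area} now gives $\Vol_g(K)\le(1+\eps_0)\omega_n\theta^n$, and Proposition \ref{prop:allard} yields $|A_M(p)|\le C/\theta$.
\end{proof}

\section{Proof of Theorems \ref{theo:main}, \ref{theo:flat}, and \ref{theo:curvature}}\label{sec:proofs}

Call a sequence $M_j\in\cM$ \emph{convergent} if the following hold:
\begin{enumerate}
\item the $M_j$ converge to a stationary varifold $\mathbf V$;
\item the push-forwards of the measures $|A_{M_j}|^2\,dv$ converge to a Radon measure $\mu$ on $\RR^{n+1}$;
\item $\sup_{M_j\cap B}|A_{M_j}|$ has a limit in $[0,\infty]$ for each ball $B$ with rational center and radius.
\end{enumerate}
By Corollary \ref{coro:growth}, every sequence in $\cM$ has a convergent subsequence. For a convergent sequence, let $S$ be the set of $y$ for which there are $p_j\in M_j$ with $X_j(p_j)\to y$ and $|A_{M_j}(p_j)|\to\infty$. By (3), $S$ is closed and the curvatures are locally uniformly bounded on its complement.

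\begin{lemm}\label{lemm:measure}
If $S\ne\emptyset$, then $\mu\ne0$. Moreover, $\mu(S)=0$.
\end{lemm}
\begin{proof}
Proposition \ref{prop:eps} shows that $\mu(\overline B_s(y))\ge\eps s^{n-2}$ for all $y\in S$ and $s>0$. This proves the first assertion.

Let $S_0\subset S$ be compact. By the same bound, for $s\le1$ there are at most $Cs^{2-n}$ disjoint closed balls of radius $s$ centered on $S_0$. By Corollary \ref{coro:growth}, the part of $M_j$ within distance $s$ of $S_0$ then has volume at most $Cs^2$, uniformly in $j$. For small $\tau$, let $\varphi$ be the logarithmic cutoff of $\operatorname{dist}(\cdot,S_0)$ that equals $1$ up to distance $\tau^2$ and vanishes beyond distance $\tau$. Then \eqref{eq:stable} gives
\[
\delta\mu(S_0)\le\delta\lim_{j\to\infty}\int_{M_j}|A_{M_j}|^2\varphi^2\le\limsup_{j\to\infty}\int_{M_j}|\nabla\varphi|^2\le\frac C{|\log\tau|}.
\]
Let $\tau\to0$.
\end{proof}

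The next lemma is a form of Simons' theorem on cones \cite{Simons} (cf.\ \cite[Proposition 1.6]{HLW}).

\begin{lemm}\label{lemm:cone}
Let $1\le d\le n-1$, and let $\Gamma^d\to S^{d+1}$ be a closed minimal immersion. If the product of $\RR^{n-d-1}$ with the cone over $\Gamma$ (vertex removed) is $\delta$-stable, then $\Gamma$ is totally geodesic.
\end{lemm}
\begin{proof}
We may assume that $d\ge2$ and that $\Gamma$ is connected. By separation of variables and the sharpness of Hardy's inequality, the first eigenfunction $\phi>0$ of $-\Delta-\delta|A_\Gamma|^2$ satisfies
\[
\Delta\phi+\delta|A_\Gamma|^2\phi\le\tfrac{(d-1)^2}4\phi .
\]
Where $A_\Gamma\ne0$, Simons' identity and the improved Kato inequality give
\[
\Delta\log|A_\Gamma|\ge d-|A_\Gamma|^2-\big(1-\tfrac2d\big)\big|\nabla\log|A_\Gamma|\big|^2 .
\]
Since $\delta>\delta_n>1-\frac2d$, the function $\varphi=|A_\Gamma|^\delta$ satisfies $\Delta\varphi+\delta|A_\Gamma|^2\varphi\ge\delta d\,\varphi$ there. If $A_\Gamma\not\equiv0$, then at a maximum of $\varphi/\phi$ we get $\delta\le\frac{(d-1)^2}{4d}$. This reads $\delta\le\frac18$ for $d=2$, and $\delta\le\frac13$ for $d=3$ (which requires $n=4$). Both contradict $\delta>\delta_n$.
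\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:flat}]
Suppose that some $M\in\cM$ is not flat. A convergent subsequence of $j^{-1}M$ then has $0\in S$. Let $\Theta_*$ be the infimum of the densities $\Theta(\mathbf V,y)$ over all convergent sequences and all $y\in S$.

We first find a convergent sequence for which $0\in S$ and $\mathbf V$ is a cone of density $\Theta_*$. Take pairs $(\mathbf V_k,y_k)$ as above whose densities tend to $\Theta_*$, and let $\mathbf C_k$ be a tangent cone to $\mathbf V_k$ at $y_k$. The class $\cM$ is invariant under translations and dilations. A diagonal argument therefore realizes $\mathbf C_k$ as the limit of a convergent sequence with $0\in S$. A subsequence of the $\mathbf C_k$ converges to a cone of density $\Theta_*$, and a second diagonal argument gives the desired sequence.

For this sequence, $\Pi=\{y:\Theta(\mathbf V,y)=\Theta_*\}$ is a linear subspace along which $\mathbf V$ is translation invariant, and the density is smaller off $\Pi$ (see \cite{Simon}). By the definition of $\Theta_*$, we have $S\subset\Pi$.

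Over $\RR^{n+1}\setminus S$ we have local area and curvature bounds. After passing to a subsequence, the $M_j$ therefore converge there smoothly, sheet by sheet, to a proper, possibly disconnected, $\delta$-stable minimal immersion $X_\infty:M_\infty\to\RR^{n+1}\setminus S$. Off $S$, its varifold is $\mathbf V$, and $\mu$ is the push-forward of $|A_{M_\infty}|^2\,dv$.

We claim that $A_{M_\infty}\equiv0$. If $\dim\Pi\ge n-1$, then $\mathbf V$ is supported on finitely many half-hyperplanes, and this is clear. Otherwise, note that the position vector and the vectors of $\Pi$ are tangent to $M_\infty$. By properness, their flows are complete on $M_\infty\setminus X_\infty^{-1}(\Pi)$. They identify this set with the product of $\Pi$ and the cone over a closed minimal hypersurface immersed in the unit sphere of $\Pi^\perp$. Lemma \ref{lemm:cone} shows that $A_{M_\infty}$ vanishes on this dense set, which proves the claim.

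Thus $\mu$ vanishes off $S$. Since $S\neq\emptyset$, this contradicts Lemma \ref{lemm:measure}. Hence every $M\in\cM$ is totally geodesic, and so is a hyperplane by completeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The universal cover $\hat M$ is $\frac{n-2}n$-stable by Proposition \ref{prop:positive}. If it has more than one end, it is a catenoid by Theorem \ref{theo:ends}. Otherwise it satisfies \eqref{eq:bounds}. Since $\frac13>\delta_3$ and $\frac12>\delta_4$, it is then a hyperplane by Theorem \ref{theo:flat}. In either case $\hat M\to\RR^{n+1}$ is injective, so $\hat M=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:curvature}]
Suppose that the estimate fails along a sequence. Rescale at points maximizing $|A|\,d(\cdot,\partial M)$, as in \cite[\S5]{CL}. This gives pointed immersions $(M_j,p_j)$ that converge smoothly on intrinsic balls to a complete, connected, two-sided, non-flat, $\delta$-stable minimal immersion $M_\infty$. By Theorem \ref{theo:flat}, it is enough to show that $M_\infty$ satisfies \eqref{eq:bounds}.

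Let $\Sigma\subset M_\infty$ be closed, connected, and two-sided. For large $j$, its copy $\Sigma_j$ in $M_j$ bounds a compact domain $D_j$ in the interior of $M_j$. The divergence theorem for $(X_j-X_j(p_j))^\top$ bounds $\Vol(D_j)$ independently of $j$. Intrinsic unit balls contained in $D_j$ have volume at least $\omega_n$, so $D_j$ stays within a bounded intrinsic distance of $\Sigma_j$. For large $j$, $D_j$ therefore lies in the region of $M_j$ that is identified with a part of $M_\infty$. Hence $\Sigma$ bounds a compact domain.
\end{proof}

\appendix

\section{Results used in the proofs}\label{app:facts}

\begin{prop}[\cite{MS}, cf.\ \cite{CSZ}]\label{prop:sobolev}
On a minimal immersion $M^n\to\RR^{n+1}$ with $n\ge3$, we have $\|f\|_{L^{2n/(n-2)}}\le C(n)\|\nabla f\|_{L^2}$ for $f\in C_c^{0,1}(M\setminus\partial M)$. Intrinsic balls of radius $s$ that are compactly contained in the interior have volume at least $\omega_ns^n$.
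\end{prop}

\begin{prop}[\cite{FCS,Pinchover}]\label{prop:positive}
Let $P=-\Delta-V$, with $V$ smooth, on a complete, connected, non-compact manifold. If $T>0$ is smooth, then
\begin{equation}\label{eq:barta}
\int\frac{PT}T\varphi^2\le\int|\nabla\varphi|^2-V\varphi^2\qquad\text{for }\varphi\in C_c^{0,1}.
\end{equation}
The form on the right is non-negative if and only if $Pu=0$ has a positive solution. In particular, non-negativity passes to covers. If some $u>0$ has $Pu\ge0$ and $Pu\not\equiv0$, then $P$ has a symmetric, minimal positive Green's function $\cG$. In that case, for smooth $f\ge0$, the potential $\cG f$ is either identically infinite or a smooth solution of $P(\cG f)=f$.
\end{prop}

\begin{prop}[\cite{dCD}, cf.\ \cite{TZ}]\label{prop:catenoid}
For $n\ge3$, a complete, connected, non-flat minimal immersion $M^n\to\RR^{n+1}$ with $n-1$ equal principal curvatures at every point is a catenoid.
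\end{prop}

\begin{prop}[cf.\ \cite{Simon} and {\cite[Proposition 12]{CLsoap}}]\label{prop:bubble}
Let $\cP$ be as in Section \ref{sec:bubble}.
\begin{enumerate}
\item The boundary of a local minimizer of $\cP$ is smooth away from a closed set of dimension at most $n-8$. That set has zero capacity in the boundary.
\item Let $n\le7$, let $t_1<t_2$ be regular values of a smooth function $\rho$, and suppose that $\{t_1\le\rho\le t_2\}$ is compact. Suppose that $u$ is smooth and positive on this band, and that $Y$ is smooth in its interior, with $Y\to+\infty$ as $\rho\to t_1$ and $Y\to-\infty$ as $\rho\to t_2$. Then $\cP$ has a local minimizer $\Omega$ with $\{\rho\le t_1\}\subset\Omega\subset\{\rho<t_2\}$, whose boundary is a closed smooth hypersurface in the interior of the band.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Theorem 1 and Remark 1]{AX}}]\label{prop:AX}
Let $\Sigma^3$ be closed and connected, and let $\kappa$ be the least eigenvalue of $\Ric_\Sigma$. If $\lambda_1(-2\Delta+\kappa)\ge\lambda>0$, then $\Vol(\Sigma)\le(2/\lambda)^{3/2}\Vol(S^3)$.
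\end{prop}

\begin{prop}[\cite{Allard}]\label{prop:allard}
There are $\eps_0,C>0$, depending only on $n$, with the following property. If $X:K^n\to\overline B_\theta(y)\subset\RR^{n+1}$ is a compact minimal immersion with $X(\partial K)\subset\partial B_\theta(y)$, $X(p)=y$, and $\Vol(K)\le(1+\eps_0)\omega_n\theta^n$, then $|A_K(p)|\le C/\theta$.
\end{prop}

\section{A $\frac18$-stable minimal immersion of $\RR^3$}\label{app:example}

\begin{prop}
There is a complete, non-flat, $\frac18$-stable minimal immersion $\RR^3\to\RR^4$.
\end{prop}
\begin{proof}
We use an $O(2)\times O(2)$-invariant minimal hypersurface $M$ studied by Alencar \cite{Alencar}. Its profile curve $(x(s),y(s))$, $s\ge0$, solves
\[
(x',y')=(\cos\alpha,\sin\alpha),\qquad\alpha'=\frac{\cos\alpha}y-\frac{\sin\alpha}x,\qquad(x,y,\alpha)(0)=(1,0,\tfrac\pi2).
\]
The equation keeps $\alpha$ in $(0,\frac\pi2)$ for $s>0$. So $M$ is complete and diffeomorphic to $S^1\times\RR^2$. By Proposition \ref{prop:positive}, it suffices to find $u>0$ on $M$ with $\Delta u+\frac18|A_M|^2u\le0$, since we can then pass to the universal cover.

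Write $(x,y)=r(\cos\theta,\sin\theta)$, $\beta=\alpha-\theta$, $\omega=\alpha+\theta$, and $\sigma=\sin2\theta$. Let a dot denote $r\frac d{ds}$. Then
\[
\dot r=r\cos\beta,\qquad\dot\theta=\sin\beta,\qquad\dot\alpha=\frac{2\cos\omega}\sigma,\qquad r^2|A_M|^2=\frac{6\cos^2\omega+2\cos^2\beta}{\sigma^2}.
\]
We have $\omega(0)=\frac\pi2$, while $\dot\omega>0$ when $\omega=\frac\pi6$ and $\dot\omega<0$ when $\omega=\frac{5\pi}6$. Hence $\sin\omega\ge\frac12$ for all $s$.

Define $u=u(s)>0$ by
\[
\frac{\dot u}u=m:=\frac{1-\sin\omega}\sigma-\frac{\cos\beta}2 .
\]
The function $m$ extends to a smooth odd function of $s$, so $u$ is smooth on $M$. We compute
\begin{gather*}
r^2\frac{\Delta u}u=\dot m-m\cos\beta+m^2+\frac{2m\sin\omega}\sigma,\\
\sigma^2\dot m=-2\cos^2\omega-2(1-\sin\omega)\cos2\theta\sin\beta-\tfrac12\sigma^2\sin^2\beta .
\end{gather*}
Set $p=\sin2\theta\sin\beta$ and $q=\cos2\theta\cos\beta$, so that $\cos\omega=q-p$. Combining the formulas above gives
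\[
\sigma^2r^2\Big(\frac{\Delta u}u+\frac18|A_M|^2\Big)=(1-\sin\omega)^2-\tfrac74p^2+\tfrac32pq-q^2 .
\]
Since $\sin\omega\ge\frac12$, we have $(1-\sin\omega)^2\le\frac13\cos^2\omega=\frac13(q-p)^2$. The right side is thus at most $-\frac{17}{12}p^2+\frac56pq-\frac23q^2\le0$.
\end{proof}

\end{document}
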